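\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{{\bf E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral bounds without higher order frames]{Spectral bounds for Laplace-like operators on convex domains, without higher order frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siudeja estimated sums of clamped plate eigenvalues on linear images of a symmetric domain in $\Rd$. The anisotropy term in his bound has coefficient $1$ when the isometry group is irreducible, and $2/(d+2)$ in the rare case that the group admits $2$-frames. We prove that on convex domains irreducibility alone gives the coefficient $C/\sqrt d$, for every linear map and every number of eigenvalues. Cubes show that this order is optimal. Perforated domains show that the coefficient $1$ cannot be lowered without convexity.

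We also obtain dimension-free bounds for convex multipliers. For poly-Laplacians they have the optimal order jointly in the dimension, the order of the operator and the linear map.
\end{abstract}

\maketitle

\section{Introduction}

Symmetry of a domain can be used to control the eigenvalues of all its linear images, even when no eigenvalue is known explicitly. Suppose $\Omega\subset\Rd$ has an irreducible isometry group. Laugesen and Siudeja \cite{LS1,LS2} proved that the Dirichlet eigenvalues of the Laplacian satisfy
\begin{equation}\label{LS}
 \lambda_1+\dots+\lambda_n\Big|_{T(\Omega)}\le \frac{\|T^{-1}\|_2^2}{d}\,(\lambda_1+\dots+\lambda_n)\Big|_{\Omega}.
\end{equation}
Siudeja \cite{S} extended this to the bi-Laplacian and other Fourier multipliers. His bounds for higher order operators come in two strengths. The weaker ones need only irreducibility. The stronger ones need a group that admits $p$-frames, meaning that its only invariant forms of degree $2p$ are the multiples of $|x|^{2p}$. For $d\ge3$ and $p\geq 2$ this excludes simplices, cubes and cross-polytopes. We know of no later improvement of either bound.

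We determine how far convexity can replace the missing frames. The averaging in \cite{S} treats each frequency $\xi$ separately. We study instead how the frequencies of the eigenfunctions are distributed. Following Payne \cite{P55}, we use derivatives of clamped eigenfunctions as trial functions for the Laplacian. In high dimensions they almost minimize its energy. The Gaussian (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} then forces their frequencies to be almost isotropic. What remains of the anisotropy is removed by correcting the trial functions.

\subsection{Main results}
Throughout, $d\ge2$, domains are bounded, and $T$ is an invertible matrix. We call $\Omega$ \emph{symmetric} if the group $G$ of orthogonal matrices that preserve it is irreducible. The Schatten norm $\|T\|_k$ is the $\ell^k$ norm of the singular values, so $\|T\|_\infty$ is the operator norm. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. In particular they do not depend on $d$.

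\subsection{Clamped plate with tension}
Let $\Gamma_j|_{\tau,\Omega}$ be the eigenvalues of $\Delta^2-\tau\Delta$ with form domain $H^2_0(\Omega)$, where $\tau\ge0$. Consider the inequality
\begin{equation}\label{main}
 \Gamma_1+\dots+\Gamma_n\Big|_{\tau\|T^{-1}\|_2^2/d,\,T(\Omega)}
 \le\left((1-\varepsilon)\frac{\|T^{-1}\|_2^4}{d^2}+\varepsilon\frac{\|T^{-1}\|_4^4}{d}\right)
 (\Gamma_1+\dots+\Gamma_n)\Big|_{\tau,\Omega}.
\end{equation}
It is an equality when $T$ is a multiple of an orthogonal matrix. For every other $T$ the right side is strictly increasing in $\varepsilon$. Siudeja's theorem \cite[Theorem 1.2]{S} gives \eqref{main} with $\varepsilon=1$ for all symmetric domains, and with $\varepsilon=2/(d+2)$ for domains admitting $2$-frames. For $\tau=0$ these are exactly his inequalities. For $\tau>0$ he has a larger tension on the left, and he also allows $\tau<0$, which we do not treat.

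\begin{theorem}\label{thmplate}
Let $\Omega$ be convex and symmetric. Then \eqref{main} holds with
\[
 \varepsilon=\frac{C}{\sqrt d}
\]
for all $n$, all $T$ and all $\tau\ge0$. When $\tau=0$ it also holds, in every dimension $d\ge2$, with some $\varepsilon<1$ that depends only on $d$.
\end{theorem}

We do not compute the constant $C$. The order in $d$ cannot be improved, and convexity cannot be dropped.

\begin{theorem}\label{thmsharp}
Let $n=1$ and $\tau=0$.
\begin{enumerate}
\item[(a)] If $d$ is large, $\Omega$ is a cube, and \eqref{main} holds for all $T$, then $\varepsilon\ge c/\sqrt d$.
\item[(b)] If $d\ge8$ is divisible by $4$, and \eqref{main} holds for all symmetric domains and all $T$, then $\varepsilon\ge1$.
\end{enumerate}
\end{theorem}

Theorem \ref{thmplate} is proved in Sections \ref{secheat}--\ref{secplate}, and Theorem \ref{thmsharp} in Section \ref{secexamples}. As in \cite{S}, majorization turns \eqref{main} into bounds for products of eigenvalues, zeta functions and heat traces.

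\subsection{Convex multipliers}
Write $\lambda_j|_{f(|\xi|^2),\Omega}$ for the eigenvalues of the closure of the form $\int f(|\xi|^2)|\widehat u|^2d\xi$ on $C_c^\infty(\Omega)$. For convex $f$ the bound in \cite[Theorem 2.1]{S} loses a power of the dimension. On convex domains this loss disappears.

\begin{theorem}\label{thmmult}
Let $\Omega$ be convex and symmetric, and let $p\ge1$ be an integer. Suppose $f\ge0$ is convex and strictly increasing on $[0,\infty)$, and $f(t^{1/p})$ is concave. Put
\[
 \kappa=\frac1d\Big(\sqrt{1+4/d}\;\|T^{-1}\|_2+\sqrt3\,(p-1)\|T^{-1}\|_\infty\Big)^2.
\]
Then
\[
 \lambda_n\Big|_{f(|\xi|^2/\kappa),\,T(\Omega)}\le\frac{\lambda_1+\dots+\lambda_n}{n}\bigg|_{f(|\xi|^2),\,\Omega}.
\]
\end{theorem}

This covers every polynomial of degree $p$ with nonnegative coefficients. For the poly-Laplacian $(-\Delta)^p$, let $A_p(T)$ be the supremum of the ratio of $\lambda_1+\dots+\lambda_n$ on $T(\Omega)$ to the same sum on $\Omega$, over all $n$ and all convex symmetric $\Omega$.

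\begin{corollary}\label{corpoly}
For all $d$, $p$ and $T$,
\[
 \frac1{11}\,\frac{\|T^{-1}\|_2+p\|T^{-1}\|_\infty}{\sqrt d+p}\le A_p(T)^{1/(2p)}\le 4\,\frac{\|T^{-1}\|_2+p\|T^{-1}\|_\infty}{\sqrt d+p}.
\]
\end{corollary}

Without $p$-frames, \cite{S} gives $A_p(T)\le\|T^{-1}\|_{2p}^{2p}/d$. For fixed $p$, that is too large by a factor of order $d^{p-1}$ when one singular value of $T^{-1}$ dominates. For plates we get $A_2(T)\le C\|T^{-1}\|_2^4/d^2$, which complements Theorem \ref{thmplate} for strongly distorted domains.

The proof compares each poly-Laplace eigenvalue with the Laplace eigenvalue of the same index. For the first plate and buckling eigenvalues of a convex domain, such comparisons go back to Payne \cite{P60}; see also \cite{ACNT}. Related upper bounds for plate eigenvalue averages are in \cite{BPS}, and large order asymptotics for balls and boxes are in \cite{BF}.

\section{General approach}

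\subsection{Quadratic forms and supports}
Functions are extended by zero, $\|\cdot\|$ is the $L^2$ norm, and the Fourier transform is unitary, with $D=-i\nabla$ corresponding to $\xi$. Unless a multiplier is indicated, $\lambda_j$ refers to the Dirichlet Laplacian. The ball of radius $r$ about the origin is $\Ball_r$, and $\sinc x=(\sin x)/x$. For a symmetric matrix $B$ put
\[
 B[\xi]=\xi\cdot B\xi,\qquad L_B=B[D],\qquad \overline B=\frac1d\tr B.
\]
The operator $-\Delta$ on $T(\Omega)$ is unitarily equivalent to $L_M$ on $\Omega$, where $M=T^{-1}T^{-\dagger}$ and $\dagger$ denotes the transpose. Note that $\overline M=\|T^{-1}\|_2^2/d$ and $\overline{M^2}=\|T^{-1}\|_4^4/d$.

We use three standard facts. First, if $g$ is even, entire of exponential type at most $\ell$, and bounded on the real line, then $g(|D|)$ moves supports by at most $\ell$. This is finite propagation speed for the wave equation, as in \cite{CGT}. After a change of variables, the kernel of $g(M[D]^{1/2})$ is supported in the closure of $M^{1/2}\Ball_\ell$.

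Second, if $K$ is a convex domain, every function in $H^p(\Rd)$ supported in the closure of $K$ belongs to $H^p_0(K)$.

Third, Yang's inequality (see \cite{A}) gives on every domain
\begin{equation}\label{yang}
 \lambda_n\le\lambda_{n+1}\le\Big(1+\frac4d\Big)\frac{\lambda_1+\dots+\lambda_n}{n}.
\end{equation}

\subsection{Geometric averaging}
Let $\E$ be integration against a $G$-invariant probability measure. Schur's lemma gives the tight frame identity
\begin{equation}\label{schur}
 \E\big[g(|\xi|)\,B[\xi]\big]=\overline B\;\E\big[g(|\xi|)\,|\xi|^2\big].
\end{equation}

\begin{lemma}\label{leminradius}
A convex symmetric domain contains $\Ball_r$ with $r=\sqrt{d/\lambda_1}$.
\end{lemma}

\begin{proof}
The normalized positive ground state $v$ is $G$-invariant. Hence $\int xv^2dx=0$, and $\|\partial_ev\|^2=\lambda_1/d$ for every unit vector $e$. Suppose $s=h-x\cdot e$ is positive on $\Omega$. Then $\int sv^2=h$, so $\int v^2/s\ge1/h$. Integrating by parts,
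\[
 0\le\int\Big(\partial_sv-\frac vs+\frac vh\Big)^2=\frac{\lambda_1}d-\frac2h\int\frac{v^2}s+\frac1{h^2}\le\frac{\lambda_1}{d}-\frac1{h^2}.
\]
Thus every open half-space containing $\Omega$ contains $\Ball_r$.
\end{proof}

\subsection{A bound for convex multipliers}

\begin{lemma}\label{lemcompare}
If a convex domain $K$ contains a ball of radius $r$, then for all integers $j,p\geq1$,
\[
 \Big(\lambda_j\big|_{|\xi|^{2p},K}\Big)^{1/(2p)}\le\lambda_j(K)^{1/2}+\frac{\sqrt3\,(p-1)}{r}.
\]
\end{lemma}

\begin{proof}
Let $p\ge2$ and $s(t)=\sinc\sqrt{3(t-1)}$, an entire function of $t$. We claim that
\begin{equation}\label{scalar}
 (t^p-1)\,s(t)^{2p-2}\le p\,(t-1),\qquad t\ge0.
\end{equation}
For $t\ge1$ we have $t^p-1\le pt^{p-1}(t-1)$. So it suffices that $ts^2\le1$, that is, $(1+y^2/3)\sin^2y\le y^2$. This is clear for $y^2\ge3/2$, and otherwise it follows from $\sin^2y\le y^2-y^4/3+2y^6/45$. For $t\le1$, convexity of $t^{p-1}$ gives $1-t^p\ge p(1-t)\big(\frac{1+t}2\big)^{p-1}$. Also $s^2\ge2-t$, by the series for $\sinh$, and $(1+t)(2-t)\ge2$. This proves \eqref{scalar}.

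Center the ball at the origin, and scale so that the right side in the lemma equals $1$. With $\theta=\lambda_j(K)^{1/2}$ we then have $\lambda_j(\theta K)=1$ and $\theta K+\Ball_{\sqrt3(p-1)}\subset K$. For $v$ in the span of the first $j$ eigenfunctions of $\theta K$, put $u=s(|D|^2)^{p-1}v$. The map $v\mapsto u$ is injective and takes values in $H^p_0(K)$. By \eqref{scalar},
\[
 \int(|\xi|^{2p}-1)|\widehat u|^2d\xi\le p\int(|\xi|^2-1)|\widehat v|^2d\xi\le0.
\]
The min-max principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmult}]
Let $\lambda$ be the mean of $\lambda_1(\Omega),\dots,\lambda_n(\Omega)$. By \eqref{LS} and \eqref{yang}, we have $\lambda_n(T(\Omega))\le(1+4/d)\|T^{-1}\|_2^2\lambda/d$. By Lemma \ref{leminradius}, $T(\Omega)$ contains a ball of radius $\sqrt{d/\lambda}/\|T^{-1}\|_\infty$. Lemma \ref{lemcompare} now gives an $n$-dimensional subspace of $H^p_0(T(\Omega))$ whose unit vectors satisfy $\int|\xi|^{2p}|\widehat u|^2\le(\kappa\lambda)^p$. Since $f(t^{1/p})$ is concave and increasing, they also satisfy $\int f(|\xi|^2/\kappa)|\widehat u|^2\le f(\lambda)$.

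On the other hand, for any orthonormal $u_1,\dots,u_n\in H^1_0(\Omega)$, convexity of $f$ gives
\[
 \frac1n\sum_j\int f(|\xi|^2)|\widehat u_j|^2d\xi\ge f\Big(\frac1n\sum_j\|\nabla u_j\|^2\Big)\ge f(\lambda).\qedhere
\]
\end{proof}

\section{Heat traces and a lower bound}\label{secheat}

In this section we show that the Laplace eigenvalues of a convex symmetric domain drop very little if we add an ellipsoid to it and then apply a suitably normalized linear map. For positive definite $B$, let $Z(K,B)$ be the trace of $e^{-L_B}$ on $K$ with the Dirichlet condition.

\subsection{Two concavity properties}
Part (a) below is due to Brascamp and Lieb \cite{BL}. Part (b) adapts the proof of the (B)-theorem. To our knowledge it was Schmuckenschl\"ager who first applied that theorem to Dirichlet eigenvalues, for centrally symmetric bodies. We need the following inequality from \cite{CFM}. If a probability measure $\mu$ on a Euclidean space has a log-concave density with respect to the standard Gaussian measure, then
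\begin{equation}\label{cfm}
 \Var_\mu f\le\frac12\int|\nabla f|^2d\mu\qquad\text{whenever }\int\nabla f\,d\mu=0.
\end{equation}

\begin{lemma}\label{lemconcave}
For convex domains $K$:
\begin{enumerate}
\item[(a)] $\log Z(K,B)$ is concave with respect to Minkowski combinations of $K$;
\item[(b)] $s\mapsto\log Z(K,te^{sA})$ is concave for every $t>0$ and every symmetric matrix $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Feynman--Kac formula, $Z(K,B)$ is the limit along powers of two of
\[
 Z_k=\det(4\pi B/k)^{-k/2}\int_{K^k}\exp\Big(-\frac k4\sum_{i=1}^kB^{-1}[x_{i+1}-x_i]\Big)dx,\qquad x_{k+1}=x_1.
\]
The integrand is log-concave, so (a) follows from the Pr\'ekopa--Leindler inequality.

For (b), use as variables $x_1$ and the increments $y_i=x_{i+1}-x_i$. The latter range over the subspace $Y=\{\sum y_i=0\}$. Integration in $x_1$ produces a compactly supported log-concave weight on $Y$, invariant under cyclic shifts of the $y_i$. Fix $B=te^{sA}$ and replace $y_i$ by the new variable $(k/2)^{1/2}B^{-1/2}y_i$. The normalized integrand becomes a shift-invariant measure $\mu$ on $Y$, of the kind required in \eqref{cfm}. Its mean is a shift-invariant element of $Y$, hence zero. The logarithm of the determinant is affine in $s$, so with $f(y)=\frac12\sum_iA[y_i]$ we find
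\[
 \frac{d^2}{ds^2}\log Z_k=\Var_\mu f-\frac12\int|\nabla f|^2d\mu.
\]
Since $\nabla f=(Ay_i)_i$ has mean zero, this is nonpositive.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lemlower}
Let $\Omega$ be convex and symmetric, with $\lambda_n(\Omega)=1$. Let $M$ and $B$ be positive definite, with $\overline M=\overline{B^{-1}}=1$, and put $K=\Omega+M^{1/2}\Ball_2$. Suppose that finitely many functions $f_j\in H^1_0(K)$ satisfy $\|\sum c_jf_j\|^2\le\beta\sum|c_j|^2$ for all scalars $c_j$. Then
\[
 \sum_j\int\Big(B[\xi]-1+\frac{22}{\sqrt d}\Big)|\widehat f_j|^2d\xi\ge-\beta ne^{-\sqrt d}.
\]
\end{lemma}

\begin{proof}
Put $Z_0(t)=Z(\Omega,tI)$, and give $\lambda_j(\Omega)$ the probability $e^{-t\lambda_j}/Z_0(t)$. Let $E(t)$ and $\sigma^2(t)$ be the mean and variance. The first two derivatives of $\log Z_0$ with respect to $\log t$ are $-tE$ and $t^2\sigma^2-tE$. By Lemma \ref{lemconcave}(b), $\log(t^{d/2}Z_0)$ is concave in $\log t$. It has a finite limit as $t\to0$, so it is nonincreasing. Therefore
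\[
 tE\ge d/2,\qquad \sigma^2\le E/t\le2E^2/d.
\]

We claim that some $t$ satisfies
\begin{equation}\label{choice}
 t\ge d/2,\qquad E(t)\le2,\qquad Z_0(t)\le2n\,e^{-t(1-4/\sqrt d)}.
\end{equation}
If $\lambda_1\ge1-2/\sqrt d$, any large $t$ works. Otherwise choose $t$ with $E(t)=1-2/\sqrt d$. By Chebyshev's inequality the interval $(1-4/\sqrt d,1)$ has probability at least $1/2$. It contains fewer than $n$ eigenvalues, and \eqref{choice} follows.

By the theorems of Schur and Carath\'eodory, $I$ is a finite convex combination $\sum p_iU_iMU_i^\dagger$ with $U_i\in G$. For unit vectors $e$ this gives $\sum p_i|M^{1/2}U_i^\dagger e|\le1$. Comparing support functions and using Lemma \ref{leminradius},
\[
 \sum p_iU_iK\subset\Omega+\Ball_2\subset\theta\Omega,\qquad\theta=1+2/\sqrt d.
\]
Lemma \ref{lemconcave}(a), followed by the tangent line bound for $\log Z_0$ in $\log t$, yields
\[
 Z(K,tI)\le Z(\theta\Omega,tI)=Z_0(t/\theta^2)\le\theta^{2tE}Z_0(t)\le e^{8t/\sqrt d}Z_0(t).
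\]
Also $Z(K,tB^{-1})\ge Z(\Omega,tB^{-1})\ge Z_0(t)$, by domain monotonicity, \eqref{LS} and majorization. Lemma \ref{lemconcave}(b) with $A=\log B$ now gives
\[
 Z(K,tB)\le\frac{Z(K,tI)^2}{Z(K,tB^{-1})}\le2n\,e^{-t(1-20/\sqrt d)}.
\]
Let $\Lambda=1-22/\sqrt d$, and let $\ell_k$ and $e_k$ be the eigenvalues and orthonormal eigenfunctions of $L_B$ on $K$. Since $t\ge d/2\ge1$,
\[
 \sum_k(\Lambda-\ell_k)_+\le\frac{e^{t\Lambda}}{et}Z(K,tB)\le ne^{-\sqrt d}.
\]
The sum in the lemma equals $\sum_k(\ell_k-\Lambda)\sum_j|\langle f_j,e_k\rangle|^2$, and each inner sum lies in $[0,\beta]$.
\end{proof}

\section{Frequencies of plate eigenfunctions}\label{secfreq}

\subsection{General setup}\label{secsetup}
Let $\Omega$ be convex and symmetric. The left side of \eqref{main} is convex in $n$. The right side is affine between consecutive indices at which $\Gamma_n<\Gamma_{n+1}$ on $\Omega$, counting $n=0$ as such an index. So we may assume $\Gamma_n<\Gamma_{n+1}$. The span $X$ of the first $n$ orthonormal plate eigenfunctions $u_j$ on $\Omega$ is then $G$-invariant. Hence \eqref{schur} applies to
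\[
 \E\,g=\frac1n\sum_{j=1}^n\int g(\xi)|\widehat u_j(\xi)|^2d\xi.
\]

Scale $T$ so that $\overline M=1$. Scale $\Omega$, and $\tau$ with it, so that $\lambda_n(\Omega)=1$. Choose coordinates in which $Q=M-I$ is diagonal, with entries $\mu_a$. Note that $\overline Q=0$. Put
\[
 m=M[\xi],\qquad q=Q[\xi],\qquad V=\overline{Q^2},\qquad W=\E\,q^2,\qquad\delta=\frac{1+\tau}{\sqrt d}.
\]
Let $\Gamma$ and $\Gamma^T$ be the means of the first $n$ eigenvalues on $\Omega$ and on $T(\Omega)$, both with tension $\tau$. Then \eqref{main} reads $\Gamma^T\le(1+\varepsilon V)\Gamma$.

Lemmas \ref{leminradius} and \ref{lemcompare} and the inequality $\|\nabla y\|^2\le\|y\|\|\Delta y\|$ give $\Gamma_n\le(1+\tau)(1+C/\sqrt d)$. So every unit vector $y\in X$ satisfies
\begin{equation}\label{onX}
 \|\Delta y\|^2+\tau\|\nabla y\|^2\le(1+\tau)\Big(1+\frac C{\sqrt d}\Big),\qquad\text{and hence}\qquad\|\nabla y\|^2\le1+\frac C{\sqrt d}.
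\end{equation}
By \eqref{yang}, $\E|\xi|^2\ge(1+4/d)^{-1}$. It follows that $\Gamma\ge(1+\tau)/9$ and
\begin{equation}\label{shell}
 \big|\E|\xi|^2-1\big|\le\frac C{\sqrt d},\qquad\E|\xi|^4\le1+C\delta,\qquad\E(|\xi|^2-1)^2\le C\delta.
\end{equation}
The first assertion of Theorem \ref{thmplate} is therefore reduced to
\begin{equation}\label{goal}
 \Gamma^T\le\Gamma+C\delta V.
\end{equation}
The trial functions $u_j$, used as in \cite{S}, give by \eqref{schur}
\begin{equation}\label{linear}
 \Gamma^T\le\E(m^2+\tau m)=\Gamma+W.
\end{equation}
The next two lemmas describe the functions $L_Qu_j$ when $W$ is much larger than $\delta V$.

\subsection{Localization in frequency}
Define
\[
 \G=\big\{\xi:\ \big||\xi|^2-1\big|\le\tfrac14,\ |m-1|\le\tfrac14\big\}.
\]

\begin{lemma}\label{lemtail}
For $0<\eta\le1$ we have $\E[q^2\mathbf 1_{\G^c}]\le C(\delta V/\eta+\eta W)$.
\end{lemma}

\begin{proof}
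Let $F(\rho)=(1-\sinc^2(\rho-1))(1-\sinc^2(\rho+1))$ and $\omega=F(\sqrt m)$. Then $0\le\omega\le1$, and $\omega$ is comparable to $\min(1,(m-1)^2)$ with absolute constants. Since $q^2\le|\xi|^2|Q\xi|^2$, \eqref{schur} and \eqref{shell} show that the set $\{||\xi|^2-1|>\frac14\}$ contributes at most $C\delta V$. So it suffices to estimate $\E[\omega q^2]$.

\emph{Step 1.} The functions $F$ and $1-F$ are even, of exponential type at most $4$, and bounded and nonnegative on the real line. By the Fej\'er--Riesz theorem for entire functions \cite[\S7.5]{B}, each equals $|\Phi|^2$ there, for some $\Phi$ of type at most $2$. Write $\Phi(\rho)=\Phi_0(\rho^2)+\rho\Phi_1(\rho^2)$. Averaging over $\pm\rho$ gives $|\Phi|^2=|\Phi_0|^2+\rho^2|\Phi_1|^2$. Thus each of $\omega$ and $1-\omega$ is a sum of $d+1$ terms $|\phi|^2$, where $\phi$ is $\Phi_0(m)$ or a component of $\Phi_1(m)M^{1/2}\xi$. Every such $\phi$ is bounded by $1$, and $\phi(D)$ maps $H^1_0(\Omega)$ into $H^1_0(K)$, with $K$ as in Lemma \ref{lemlower}.

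Apply that lemma to $f_j=\phi(D)u_j$ and to $f_j=\phi(D)\partial_bu_j$. The latter are admissible because $u_j\in H^2_0(\Omega)$. In both cases $\beta\le C$, by \eqref{onX}. Take the matrix in the lemma to be a multiple of $I-R$, where $R$ is symmetric and $\|R\|_\infty\le\frac12$, and note that
\[
 1-\overline R-2\overline{R^2}\le\Big(\overline{(I-R)^{-1}}\Big)^{-1}\le\frac32.
\]
Sum over $\phi$, and use $d^2e^{-\sqrt d}\le C/\sqrt d$. For $\chi=1$ and for $\chi=d\,\xi_b^2$ we have $\E\chi\le C$, and we get
\begin{align*}
 \E\Big[\chi\,\omega\,\big(|\xi|^2-1-R[\xi]+\overline R+2\overline{R^2}\big)\Big]&\ge-C/\sqrt d,\\
 \E\Big[\chi\,(1-\omega)\,(|\xi|^2-1)\Big]&\ge-C/\sqrt d,
\end{align*}
the second line being the case $R=0$. By \eqref{schur} and \eqref{shell}, $\E[\chi(|\xi|^2-1)]\le C\delta$. Adding the two lines, and doing the same for $-R$, we obtain
\begin{equation}\label{iso}
 \Big|\E\big[\chi\,\omega\,(R[\xi]-\overline R)\big]\Big|\le C\delta+2\overline{R^2}\;\E[\chi\omega].
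\end{equation}

\emph{Step 2.} For each $b$ with $\mu_b\ne0$, let $R_b$ be diagonal with entries $\eta\mu_a\mu_b/(\mu_a^2+\mu_b^2)$, $a=1,\dots,d$. Write $A=(Q^2)^{1/2}$. Then $\|R_b\|_\infty\le\frac12$ and $\mu_b^2\,\overline{R_b^2}\le\eta^2|\mu_b|\overline A$. Since $q=\sum_a\mu_a(\xi_a^2-1/d)$, symmetrizing in $a$ and $b$ shows that
\[
 q^2=\frac2\eta\sum_b\mu_b^2\Big(\xi_b^2-\frac1d\Big)\big(R_b[\xi]-\overline{R_b}\big).
\]
Apply \eqref{iso} to each term, with both choices of $\chi$. This gives
\begin{equation}\label{almost}
 \E[\omega q^2]\le\frac{C\delta V}\eta+4\eta\,\overline A\;\E\big[\omega\,(A[\xi]+\overline A)\big].
\end{equation}

\emph{Step 3.} Since $m-1=q+|\xi|^2-1$,
\[
 \omega\le C\min\big(1,(|\xi|^2-1)^2\big)+C\min(1,q^2)\,\mathbf 1_{\{|\xi|^2\le2\}}.
\]
By \eqref{schur} and \eqref{shell}, the first summand contributes at most $C\eta\overline A^{\,2}\delta\le C\eta\delta V$ to the last term of \eqref{almost}. For the second summand, note that $Q\ge-I$ implies $A\le Q+2I$. So $\overline A\le2$, and $A[\xi]\le|q|+4$ when $|\xi|^2\le2$. As $\min(1,q^2)(|q|+6)\le7q^2$, this summand contributes at most $C\eta W$.
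\end{proof}

\subsection{Almost orthogonality}
Let $P$ be the orthogonal projection of $L^2(\Rd)$ onto $X$.

\begin{lemma}\label{lemorth}
We have $\frac1n\sum_j\|PL_Qu_j\|^2\le CV/\sqrt d$.
\end{lemma}

\begin{proof}
Let $y_i$ be orthonormal eigenvectors of $PL_Q$ on $X$, with eigenvalues $\zeta_i$. We must bound $\sum\zeta_i^2$. Divide the indices with $\zeta_i\ne0$ into classes $J$, according to the sign of $\zeta_i$ and the dyadic interval containing $|\zeta_i|$. By \eqref{onX}, $\zeta_i^2\le C\|Q\|_\infty^2\le CdV$. Summing a geometric series, the classes with $|J|<n/d^2$ contribute at most $CnV/d$.

For any other class, let $\Sigma_J$ be diagonal with the positive entries $\frac d{|J|}\sum_{i\in J}\|\partial_ay_i\|^2$. By \eqref{onX}, $\overline{\Sigma_J}\le1+C/\sqrt d$. Apply Lemma \ref{lemlower} to $(y_i)_{i\in J}$, with $B=\overline{\Sigma_J^{1/2}}\;\Sigma_J^{-1/2}$. It gives $\big(\overline{\Sigma_J^{1/2}}\big)^2\ge1-C/\sqrt d$. Together these imply $\overline{(\Sigma_J^{1/2}-I)^2}\le C/\sqrt d$.

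The mean of $\zeta_i$ over $J$ is $\overline{Q(\Sigma_J-I)}$. Factor $\Sigma_J-I$ and use the Cauchy--Schwarz inequality to get
\[
 \sum_{i\in J}\zeta_i^2\le4|J|\Big(\overline{Q(\Sigma_J-I)}\Big)^2\le\frac C{\sqrt d}|J|\,\overline{Q^2(\Sigma_J+I)}
 =\frac C{\sqrt d}\sum_{i\in J}\big(\|Q\nabla y_i\|^2+V\big).
\]
Finally, $\sum_{i=1}^n\|Q\nabla y_i\|^2=nV\,\E|\xi|^2\le CnV$ by \eqref{schur}.
\end{proof}

\section{Bi-Laplacian}\label{secplate}

\subsection{Restoring the boundary conditions}
The functions $L_Qu_j$ vanish outside $\Omega$, but they need not belong to $H^2_0(\Omega)$. The next lemma repairs this at a cost independent of the dimension.

\begin{lemma}\label{lemapprox}
Let $\Omega$ be convex, $N$ positive definite, and $0<\ell\le1$. There is a linear map $S:L^2(\Rd)\to H^2_0(\Omega)$ with $\|Sf\|\le\|f\|$, such that
\[
 \|(1+L_N)(Sf-f)\|\le C\ell\|f\|+C\ell^{-2}\|f\|_{L^2(\Omega^c)}
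\]
whenever $\widehat f$ is supported in $\{N[\xi]\le4\}$.
\end{lemma}

\begin{proof}
After a linear change of variables, $N=I$. Let $\Omega_\ell=\{x:\dist(x,\Omega^c)>\ell\}$ and $\theta(\xi)=\sinc^2(\ell|\xi|/2)$. Define $Sf=\theta(D)(\mathbf 1_{\Omega_\ell}f)$. Since $0\le\theta\le1$ and $(1+|\xi|^2)\theta\le5\ell^{-2}$, this is a contraction with values in $H^2_0(\Omega)$. Moreover $|1-\theta|\le\ell^2$ for $|\xi|\le2$, and
\[
 Sf-f=(\theta(D)-1)f-\theta(D)(\mathbf 1_{\Omega_\ell^c}f).
\]
So it is enough to prove
\begin{equation}\label{layer}
 \|f\|_{L^2(\Omega\setminus\Omega_\ell)}\le7\|f\|_{L^2(\Omega^c)}+8\ell^3\|f\|.
\end{equation}

The function $-\dist(x,\Omega^c)$ is convex on $\Omega$. Its gradient $\nu(x)$ exists almost everywhere, and is the unit vector pointing to the nearest boundary point. By monotonicity of $\nu$, the map $\Psi_s(x)=x+s\nu(x)$ does not decrease distances when $s\ge0$. Hence $|\Psi_s^{-1}(E)|\le|E|$ for Borel sets $E$. For $s\ge\ell$ this map sends $\Omega\setminus\Omega_\ell$ into $\Omega^c$. Taking a third difference along $\nu(x)$,
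\[
 |f-3f\circ\Psi_\ell+3f\circ\Psi_{2\ell}-f\circ\Psi_{3\ell}|\le\int_{[0,\ell]^3}|\nabla^3f|\circ\Psi_{s_1+s_2+s_3}\,ds,
\]
where $|\nabla^3f|$ is the Hilbert--Schmidt norm. By Plancherel's theorem $\|\nabla^3f\|\le8\|f\|$. Minkowski's inequality now gives \eqref{layer}.
\end{proof}

\subsection{Corrected trial functions}

\begin{proof}[Proof of Theorem \ref{thmplate}, first assertion]
We prove \eqref{goal}. By \eqref{linear} we may assume $W>0$. Put $\eta=\sqrt{\delta V/W}$, and let $\eta_0\le1$ be a small absolute constant, fixed at the end. If $\eta\ge\eta_0$, then \eqref{linear} already gives \eqref{goal}. We show that $\Gamma^T\le\Gamma$ when $\eta<\eta_0$.

Let $N=M+I$ and $\varrho=(1+N[\xi])(1+N[\xi]+\tau)$. For an $n$-tuple of functions $f=(f_j)$ write
\[
 \nn f^2=\frac1n\sum_j\|f_j\|^2,\qquad\nn f_*^2=\frac1n\sum_j\int\varrho\,|\widehat f_j|^2d\xi.
\]
Set $h_j=L_Qu_j$ and $g_j=\mathbf 1_\G(D)h_j$. Then $\nn h^2=W$, and Lemmas \ref{lemtail} and \ref{lemorth} give
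\begin{equation}\label{two}
 \nn{h-g}^2=\E[q^2\mathbf 1_{\G^c}]\le C\eta W,\qquad\nn{Ph}^2\le C\eta^2W.
\end{equation}
We have $N[\xi]\le5/2$ on $\G$, and $h_j=0$ outside $\Omega$. Lemma \ref{lemapprox} with $\ell=\eta^{1/6}$ therefore gives
\begin{equation}\label{three}
 \nn{(1+L_N)(Sg-g)}^2\le C\eta^{1/3}W,\qquad\text{and so}\qquad\nn{PSg}^2\le C\eta^{1/3}W.
\end{equation}

We need the last bound in the stronger norm. By considering $q\le1+|\xi|^2$ and $q>1+|\xi|^2$ separately, we see that
\[
 \varrho\le C(1+|\xi|^2)(1+|\xi|^2+\tau)+C(1+\tau)\,q^2\mathbf 1_{\G^c}.
\]
By \eqref{onX}, the first term contributes at most $C(1+\tau)\nn{PSg}^2$ to $\nn{PSg}_*^2$. For the second term, note that $|q|\le\frac12$ on $\G$. So the linear map $u_j\mapsto PSg_j$ is a contraction of $X$, and $\sum_j|\widehat{PSg_j}|^2\le\sum_j|\widehat u_j|^2$ pointwise. By \eqref{two}, the second term contributes at most $C(1+\tau)\eta W$. Since $\varrho\le(1+\tau)(1+N[\xi])^2$, we conclude from \eqref{three} that the functions $z_j=Sg_j-PSg_j$ satisfy
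\begin{equation}\label{close}
 z_j\in H^2_0(\Omega),\qquad z_j\perp X,\qquad\nn{z-g}_*^2\le C\eta^{1/3}(1+\tau)W.
\end{equation}

Use $u_j-z_j$ as trial functions for the nonnegative multiplier $m^2+\tau m$. Their Gram matrix is at least the identity, so $n\Gamma^T$ is at most the sum of their energies. We have
\[
 m^2+\tau m=|\xi|^4+\tau|\xi|^2+q\,(N[\xi]+\tau).
\]
The eigenfunction $u_j$ is orthogonal to $z_j$ in the form with multiplier $|\xi|^4+\tau|\xi|^2$. Using also the identity in \eqref{linear}, we get
\[
 \Gamma^T-\Gamma\le W+\frac1n\sum_j\int\Big(-2(N[\xi]+\tau)\operatorname{Re}\big(\widehat h_j\overline{\widehat z_j}\big)+(m^2+\tau m)|\widehat z_j|^2\Big)d\xi.
\]
Now $(N[\xi]+\tau)^2\le(1+\tau)\varrho$, $m^2+\tau m\le\varrho$ and $\nn g_*^2\le C(1+\tau)W$. By \eqref{close}, replacing $z$ with $g$ changes the right side by at most $C\eta^{1/6}(1+\tau)W$. By \eqref{two}, the same is true of replacing the term $W$ with $\E[q^2\mathbf 1_\G]$. Thus
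\[
 \Gamma^T-\Gamma\le\E\Big[q^2\mathbf 1_\G\,\big((m-1)^2-2|\xi|^2-\tau(2-m)\big)\Big]+C\eta^{1/6}(1+\tau)W.
\]
On $\G$ the factor in parentheses is at most $-\frac34(1+\tau)$, while $\E[q^2\mathbf 1_\G]\ge(1-C\eta)W$. The right side is negative once $\eta_0$ is small enough.
\end{proof}

\subsection{Low dimensions}

\begin{proof}[Proof of Theorem \ref{thmplate}, second assertion]
Let $\tau=0$, and keep the setup of Section \ref{secsetup}. The John ellipsoid of $\Omega$ is $G$-invariant, so $\Ball_r\subset\Omega\subset\Ball_{dr}$ for some $r$. From $1=\lambda_n(\Omega)\le\lambda_n(\Ball_r)$ we get $|\Omega|\le C_dn$, with $C_d$ depending only on $d$. By Bessel's inequality, the density defining $\E$ is at most $(2\pi)^{-d}C_d$. Also $\Gamma=\E|\xi|^4\le C$.

So half of the mass lies in a fixed ball, and at most a quarter lies in the part of that ball where $|\xi_a\xi_b|$ is below a threshold depending only on $d$. Hence $\E[\xi_a^2\xi_b^2]\ge c_d\Gamma$ for some $c_d>0$. Lagrange's identity gives
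\[
 m^2=|\xi|^2|M\xi|^2-\sum_{a<b}(\mu_a-\mu_b)^2\xi_a^2\xi_b^2,\qquad\sum_{a<b}(\mu_a-\mu_b)^2=d^2V.
\]
By \eqref{linear} and \eqref{schur}, $\Gamma^T\le\big(1+(1-c_dd^2)V\big)\Gamma$.
\end{proof}

\section{Examples and optimality}\label{secexamples}

\subsection{Cubes}

\begin{proof}[Proof of Theorem \ref{thmsharp}(a)]
We first show that
\begin{equation}\label{cube}
 \Gamma_1\big((0,\pi)^k\big)\ge k^2+\tfrac13k^{3/2}.
\end{equation}
In the sine basis the operators $A_i=-\partial_i^2-1$ are diagonal and nonnegative. Hence
\[
 \Big(k+\sum_iA_i\Big)^2\ge k^2+\sum_i(A_i^2+2kA_i).
\]
In one variable, $A_i^2+2kA_i$ multiplies $\sin lx$ by $w_l=(l^2-1)(l^2-1+2k)$. If $\sum c_l\sin lx$ is smooth and compactly supported in $(0,\pi)$, then $c_1=-\sum_{l\ge2}lc_l$. For $l\ge2$ we have $l^2/w_l\le\frac43(l^2+k)^{-1}$ and $w_l\ge6k$. So the Cauchy--Schwarz inequality gives
\[
 \sum_lc_l^2\le\Big(\frac{2\pi}{3\sqrt k}+\frac1{6k}\Big)\sum_lw_lc_l^2\le\frac3{\sqrt k}\sum_lw_lc_l^2.
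\]
Applying this in each variable proves \eqref{cube}.

Let $\Omega$ be the cube of side $\pi$ in $\Rd$. By Lemma \ref{lemcompare}, $\Gamma_1(\Omega)\le d^2(1+C_1/\sqrt d)$ with an absolute constant $C_1\ge1$. Let $M$ be diagonal, with $k$ entries equal to $d/k$ and the others tending to zero. Applying \eqref{cube} on $k$-dimensional slices gives $\Gamma_1(T(\Omega))\ge d^2\big(1+1/(3\sqrt k)\big)$. In the limit \eqref{main} yields
\[
 1+\frac1{3\sqrt k}\le\Big(1+\varepsilon\Big(\frac dk-1\Big)\Big)\Big(1+\frac{C_1}{\sqrt d}\Big).
\]
Take $k=\lfloor d/(6C_1)^2\rfloor$. The left side is at least $1+2C_1/\sqrt d$, and $d/k$ stays bounded. So $\varepsilon\ge c/\sqrt d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpoly}]
For $p\le\sqrt d$ the upper bound follows from $A_p(T)\le\kappa^p$, which is a consequence of Theorem \ref{thmmult}. For $p\ge\sqrt d$ it follows from the trivial bound $A_p(T)\le\|T^{-1}\|_\infty^{2p}$.

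For the lower bound take $n=1$, and a unit cube with edges along the eigenvectors of $M$. By Lemma \ref{lemcompare}, the $2p$-th root of its first eigenvalue is at most $2\sqrt3(\sqrt d+p)$. On the image box this root is at least $\pi\|T^{-1}\|_2$, by Jensen's inequality. It is also at least $p\|T^{-1}\|_\infty/e$. Indeed, Taylor's formula and Young's inequality give $\|u\|\le a^p\|u^{(p)}\|/p!$ for $u\in C_c^\infty(0,a)$, and we apply this along the shortest edge. It remains to note that $2\sqrt3\,(e+1/\pi)<11$.
\end{proof}

\subsection{Perforated domains}
Small periodic holes act like a constant potential, as in the work of Cioranescu and Murat \cite{CM}. Products of such domains attain Siudeja's constant in the limit.

\begin{proof}[Proof of Theorem \ref{thmsharp}(b)]
Let $H\subset\mathbb R^4$ be the union of the closed balls of radius $\rho<1$ centered on $2\pi\mathbb Z^4$. Let $\mu$ be the infimum of $\sum|k|^4|c_k|^2$ over smooth periodic functions $\phi=\sum c_ke^{ik\cdot x}$ that vanish near $H$ and satisfy $\sum|c_k|^2=1$. Then $\mu>0$, since such functions stay away from the constants in $L^2$. Also $\mu\to0$ as $\rho\to0$, since points of $\mathbb R^4$ have zero $H^2$-capacity. Assume $\mu<1$.

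Let $u\in C_c^\infty(\mathbb R^4\setminus H)$ and $\vartheta\in[-\frac12,\frac12]^4$. Up to a constant, the numbers $\widehat u(k+\vartheta)$ are the Fourier coefficients of the periodization of $e^{-i\vartheta\cdot x}u$, which vanishes near $H$. If $|\vartheta|\le\mu^{1/4}$, then $|k+\vartheta|\ge(1-\mu^{1/4})|k|$ for all $k\in\mathbb Z^4$. Otherwise $|k+\vartheta|^4\ge\mu$ for all $k$. Summing over $k$ and integrating over $\vartheta$, we get
\begin{equation}\label{bloch}
 \|\Delta u\|^2\ge(1-\mu^{1/4})^4\mu\,\|u\|^2.
\end{equation}

Conversely, choose $\phi$ with $\sum|k|^2|c_k|^2\le\sum|k|^4|c_k|^2<\mu+\mu^2$. Multiply it by a sufficiently dilated cutoff and normalize. This gives a unit vector $u\in C_c^\infty(O)$ with $\|\nabla u\|^2$ and $\|\Delta u\|^2$ at most $\mu+\mu^2$. Here $O=(-R,R)^4\setminus H$, and $R$ is a large odd multiple of $\pi$.

Write $d=4l$ and let $\Omega=O^l$. Its isometry group contains all sign changes and permutes the coordinates transitively, so it is irreducible. The trial function $u\otimes\dots\otimes u$ gives
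\[
 \Gamma_1(\Omega)\le l\|\Delta u\|^2+l(l-1)\|\nabla u\|^4\le(1+o(1))\,l\mu\qquad\text{as }\rho\to0.
\]
Let $T^{-1}$ multiply the $i$-th factor by $s_i>0$, where the $s_i$ are not all equal. Split $\xi$ into blocks $\xi^{(i)}\in\mathbb R^4$. Then $M[\xi]^2\ge\sum_is_i^4|\xi^{(i)}|^4$, and \eqref{bloch} gives $\Gamma_1(T(\Omega))\ge(1-o(1))\mu\sum_is_i^4$. Therefore
\[
 \liminf_{\rho\to0}\frac{\Gamma_1(T(\Omega))}{\Gamma_1(\Omega)}\ge\frac1l\sum_is_i^4=\frac{\|T^{-1}\|_4^4}d>\frac{\|T^{-1}\|_2^4}{d^2},
\]
which rules out every $\varepsilon<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACNT} P. Acampora, E. Cristoforoni, C. Nitsch and C. Trombetti, \emph{An improved version of a spectral inequality by Payne}, arXiv:2507.08631.

\bibitem{A} M. S. Ashbaugh, \emph{Isoperimetric and universal inequalities for eigenvalues}, arXiv:math/0008087.

\bibitem{B} R. P. Boas, \emph{Entire functions}, Academic Press, New York, 1954.

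\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BF} D. Buoso and P. Freitas, \emph{Sharp inequalities and asymptotics for polyharmonic eigenvalues}, arXiv:2506.12791.

\bibitem{BPS} D. Buoso, L. Provenzano and J. Stubbe, \emph{Semiclassical bounds for spectra of biharmonic operators}, arXiv:1904.11877.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the mathematical modelling of composite materials, Birkh\"auser, Boston, 1997, 45--93.

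\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem{LS1} R. S. Laugesen and B. A. Siudeja, \emph{Sums of Laplace eigenvalues---rotationally symmetric maximizers in the plane}, J. Funct. Anal. 260 (2011); arXiv:1009.5326.

\bibitem{LS2} R. S. Laugesen and B. A. Siudeja, \emph{Sums of Laplace eigenvalues: rotations and tight frames in higher dimensions}, J. Math. Phys. 52 (2011); arXiv:1101.0263.

\bibitem{P55} L. E. Payne, \emph{Inequalities for eigenvalues of membranes and plates}, J. Rational Mech. Anal. 4 (1955), 517--529.

\bibitem{P60} L. E. Payne, \emph{A note on inequalities for plate eigenvalues}, J. Math. and Phys. 39 (1960/61), 155--159.

\bibitem{S} B. A. Siudeja, \emph{Generalized tight $p$-frames and spectral bounds for Laplace-like operators}, arXiv:1409.7409.

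\end{thebibliography}

\end{document}
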